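# A mixed-primal FEM for sign-changing interface problems: stability on general meshes and optimal adaptivity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study transmission problems whose leading coefficient is positive on one side of a polyhedral interface and negative on the other. Standard Galerkin methods are known to be stable for them only at large contrast or on specially designed meshes. We remove this restriction by using the primal form on the side that carries more energy and the mixed form on the other side. The scheme is symmetric and has no stabilisation parameter. It is quasi-optimal on all sufficiently fine shape-regular meshes of the two subdomains, in 2D and 3D, for every contrast outside the critical interval. We obtain corresponding schemes for the 3D Maxwell equations with one or two sign-changing coefficients. Since stability survives local refinement, we can prove that the usual adaptive algorithm converges at the optimal rate, both for the scalar problem and for Maxwell's equations with one sign change. In the static case, under a quantitative condition on the contrast, the quasi-optimality constant is explicit and valid for every mesh and degree. Plasmonic eigenvalues are approximated from one side and without spectral pollution.

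## 1 Introduction

At optical frequencies the permittivity of a metal is negative, and in some metamaterials so is the permeability. Without losses, the fields around such a material solve a non-coercive transmission problem. This problem is Fredholm when the contrast lies outside a critical interval determined by the corners and edges of the interface [5, 6, 15, 30]. Its solutions can be very singular, so one would like to compute on unstructured, locally refined meshes.

Standard finite elements are known to converge if the contrast is large enough [7, 29]. They also converge on T-conforming meshes, which have prescribed symmetries near the interface [4]. Such meshes give sharp results for polygons with rational angles, whereas in 3D they are available only in special cases or for a reduced range of contrasts (see the discussion in [20]). On general meshes the standard method can be unstable [21]. Edge elements have been analysed under similar mesh conditions, in 2D [19] and, with one sign-changing coefficient, in 3D [12]. A posteriori estimates are available [14, 29], but we know of no convergence proof for an adaptive method.

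Several methods avoid mesh conditions by leaving the symmetric Galerkin framework. Optimisation-based schemes [1, 13], recently extended to the 2D Maxwell equations [10], require a regularisation parameter. The stabilised primal-dual method of [8] doubles the unknowns and has optimal order for smooth solutions of the scalar problem. First-order least squares applies to any well-posed source problem, at the price of squaring the operator. The method of [20] also treats eigenvalue problems, but it builds a reflection into the test functions and needs a $C^{1,1}$ interface. To our knowledge, it has remained open whether a symmetric Galerkin method can be stable on general meshes for all non-critical contrasts, and whether adaptivity is optimal for these problems.

We answer both questions with the idea of Mandottil, Nataraj and Ruiz-Baier [28]. For a Poisson–Fermi problem they couple a mixed and a primal formulation through the natural interface pairing, and they prove stability with explicit test functions that remain admissible after discretisation. In their setting the two interface terms cancel. With a sign change these terms add up. Our observation is that, if the primal side is chosen correctly, their sum is controlled by an inequality on the continuous spaces, which every subspace inherits.

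The coupling itself goes back to Wieners and Wohlmuth [34], and an electric–magnetic version was used for eddy currents in [2]. The inequality rests on the complementary energy principle [31]. A partial Legendre transform was used in [11] to turn saddle point principles for lossy media into minimum principles.

We make three contributions. First, we prove quasi-optimality on general meshes for the scalar and Maxwell problems (Theorems 5.1 and 7.1), including a static estimate that needs neither shape regularity nor a fine mesh. Second, we prove spectral correctness for plasmonic and dispersive eigenvalue problems (Theorem 5.2 and Corollary 5.3). Third, we prove optimal rates for adaptive refinement (Theorem 6.2).

Section 2 introduces the formulations, and Sections 3 and 4 treat their continuous and discrete stability. Section 5 contains the a priori analysis and Section 6 the adaptive one. Section 7 deals with the one Maxwell configuration that needs a different scheme, and Section 8 lists what remains open.

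We write $(\cdot,\cdot)_i$ for the $L^2(\Omega_i)$ product, $\|q\|_{a,i}^2=(aq,q)_i$, and $\|\cdot\|_0$, $\|\cdot\|_1$ for the $L^2$ and $H^1$ norms on the domain of the argument. Constants hidden in $\lesssim$ may depend on the geometry, the coefficients, the polynomial degree and the shape regularity.

## 2 Model problem and weak form

Let $\Omega\subset\mathbb R^d$, $d\in\{2,3\}$, be a bounded Lipschitz polytope with $\overline\Omega=\overline\Omega_1\cup\overline\Omega_2$. The open sets $\Omega_i$ are disjoint, and each is a finite union of Lipschitz polytopes with disjoint closures. The interface $\Gamma=\partial\Omega_1\cap\partial\Omega_2$ is *immersed* if it does not meet $\partial\Omega$. For the scalar problem it may meet $\partial\Omega$, provided that it is a Lipschitz manifold with Lipschitz boundary. In both cases
$$W_i:=\{v\in H^1(\Omega_i):v=0\text{ on }\partial\Omega_i\setminus\Gamma\}=H^1_0(\Omega)|_{\Omega_i}.$$

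A *coefficient* $\nu$ is a bounded measurable field of real symmetric matrices that is uniformly positive or uniformly negative definite on each $\Omega_i$. It *changes sign* if the two signs differ. We set $|\nu|:=\pm\nu>0$.

The scalar problem is to find $u\in H_0^1(\Omega)$ with
$$-\operatorname{div}(\sigma\nabla u)+\tau u=f,\tag{S}$$
where $\sigma$ changes sign, $\tau\in L^\infty(\Omega)$ is real and $f\in L^2(\Omega)$. The Maxwell problem, for $d=3$ and an immersed interface, is to find $E\in H_0(\operatorname{curl};\Omega)$ and $H\in H(\operatorname{curl};\Omega)$ with
$$\operatorname{curl}E=\mu H,\qquad \operatorname{curl}H=\varepsilon E+J,\tag{M}$$
where $J\in L^2(\Omega)^3$. The nonzero frequency is absorbed in the coefficients $\varepsilon,\mu$, and a factor $\mathrm i$ in $H$ and $J$.

*The dominant side.* Let $\nu$ change sign and put $a=|\nu|$. Equip $H_0^1(\Omega)$ with the product $(a\nabla u,\nabla v)_\Omega$, and let $\mathcal H$ be the orthogonal complement of $H_0^1(\Omega_1)\oplus H_0^1(\Omega_2)$. Poincaré's variational operator (cf. [26]) is the self-adjoint operator $\mathsf T$ on $\mathcal H$ defined by
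$$(a\nabla \mathsf Tu,\nabla v)_\Omega=(a\nabla u,\nabla v)_2 .$$
Let $\Sigma\subset[0,1]$ be its essential spectrum. On the three summands, the form $(\nu\nabla u,\nabla v)_\Omega$ is represented by $\pm\operatorname{diag}(I,-I,I-2\mathsf T)$. Hence $\operatorname{div}(\nu\nabla\cdot):H_0^1\to H^{-1}$ is Fredholm if and only if $\frac12\notin\Sigma$.

**Definition 2.1.** We say that $\Omega_1$ *dominates* for $\nu$ if $\Sigma\subset[0,\frac12)$, and that $\Omega_2$ dominates if $\Sigma\subset(\frac12,1]$.

Exchanging the labels replaces $\mathsf T$ by $I-\mathsf T$, so the definition is symmetric. Multiplying $\nu$ by a contrast factor $\kappa>0$ in $\Omega_2$ replaces $I-2\mathsf T$ by $I-(1+\kappa)\mathsf T$. The *critical interval* is the convex hull of those $\kappa$ for which this operator is not Fredholm. Thus one side dominates precisely when the actual contrast lies outside the critical interval. In the basic configuration this is no more than Fredholmness.

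**Proposition 2.2.** Let one subdomain be a simply connected Lipschitz polytope with connected boundary, compactly contained in $\Omega$. Let $\nu$ be a scalar constant on each side. If $\operatorname{div}(\nu\nabla\cdot)$ is Fredholm, then the side with the larger $|\nu|$ dominates.

*Proof.* Let $\Omega_2$ be the inclusion, $a_i=|\nu|$ on $\Omega_i$, and $\Lambda_i$ the Dirichlet-to-Neumann map on $\Gamma$ for harmonic functions in $W_i$. On traces, $\mathsf T-m$ corresponds to $\beta\Lambda_2-\alpha\Lambda_1$, where $\alpha=ma_1$ and $\beta=(1-m)a_2$.

Let $V$ be the single layer operator, which is Fredholm, and let $K$ be the double layer operator with $K1=\frac12$. Green's formula gives $V\Lambda_2=\frac12-K$ and, up to a compact operator, $V\Lambda_1=\frac12+K$. Hence $m\in\Sigma$ if and only if $\frac{\beta-\alpha}{2(\alpha+\beta)}$ belongs to the essential spectrum of $K$ on $H^{1/2}(\Gamma)$. This quotient is continuous and strictly monotone in $m\in[0,1]$.

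For polygons, the essential spectrum of $K$ is an interval centred at $0$ [30]. For Lipschitz polyhedra it is the union of the spectra of the tangent cones, and each of these is an interval containing $0$ [15]. Therefore $\Sigma$ is an interval containing $a_2/(a_1+a_2)$. Since it does not contain $\frac12$, the claim follows. ∎

Until Section 7 we make the following assumption.

**(D)** For (S), $\Omega_1$ dominates for $\sigma$. For (M), $\Omega_1$ dominates for $\varepsilon$ if $\varepsilon$ changes sign, and $\Omega_2$ dominates for $\mu$ if $\mu$ changes sign.

With a single non-critical sign change, (D) only fixes the labels. In (S) we may also assume that $\sigma=a$ in $\Omega_1$ and $\sigma=-a$ in $\Omega_2$, with $a=|\sigma|$.

*Mixed-primal forms.* A tilde denotes an extension to $\Omega$. Both problems will be written as
$$x\in Y,\qquad \mathcal M(x;y)=l(y)\quad\text{for all }y\in Y,\tag{2.1}$$
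with a symmetric form $\mathcal M$.

For (S), the unknown $x=(u,p,w)$ consists of $u|_{\Omega_1}$, $p=\sigma\nabla u|_{\Omega_2}$ and $w=u|_{\Omega_2}$. Let $Q=H(\operatorname{div};\Omega_2)$ and $Y=W_1\times Q\times L^2(\Omega_2)$. For $y=(v,q,z)$ set
$$\begin{aligned}
b(q,v)&:=(q,\nabla\tilde v)_2+(\operatorname{div}q,\tilde v)_2,\qquad \tilde v\in H_0^1(\Omega),\\
\mathcal M(x;y)&:=(\sigma\nabla u,\nabla v)_1-(\sigma^{-1}p,q)_2+b(p,v)+b(q,u)\\
&\qquad-(w,\operatorname{div}q)_2-(\operatorname{div}p,z)_2+(\tau u,v)_1+(\tau w,z)_2,\\
l(y)&:=(f,v)_1+(f,z)_2 .
\end{aligned}$$

For (M), the unknown is $x=(E|_{\Omega_1},H|_{\Omega_2})$. Let $N_1=H_0(\operatorname{curl};\Omega)|_{\Omega_1}$, $N_2=H(\operatorname{curl};\Omega_2)$ and $Y=N_1\times N_2$. For $y=(E',H')$ set
$$\begin{aligned}
c(E,H)&:=(H,\operatorname{curl}\tilde E)_2-(\operatorname{curl}H,\tilde E)_2,\qquad\tilde E\in H_0(\operatorname{curl};\Omega),\\
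\mathcal M(x;y)&:=(\mu^{-1}\operatorname{curl}E,\operatorname{curl}E')_1-(\varepsilon E,E')_1+c(E',H)\\
&\qquad+(\varepsilon^{-1}\operatorname{curl}H,\operatorname{curl}H')_2-(\mu H,H')_2+c(E,H'),\\
l(y)&:=(J,E')_1+(\varepsilon^{-1}J,\operatorname{curl}H')_2 .
\end{aligned}$$

By Green's formula, $b$ and $c$ do not depend on the extension. For finite element functions they are the integrals of $v\,q\cdot n_2$ and $(n_2\times E)\cdot H$ over $\Gamma$, where $n_2$ is the outward normal of $\Omega_2$. No extension is ever computed.

## 3 Well-posedness of the weak formulation

The space $Y$ carries the product of the natural graph norms.

**Lemma 3.1 (Continuity and equivalence).** The forms $\mathcal M$ and $l$ are bounded, and
$$|c(E,H)|\lesssim\|E\|_0\|H\|_{N_2}+\|E\|_{N_1}\|H\|_0.\tag{3.1}$$
Problem (2.1) is equivalent to (S), respectively (M).

*Proof.* Reflection across $\Gamma$ in Lipschitz charts (by pull-back of 1-forms) and a partition of unity give an extension $E\mapsto\tilde E$ that is bounded both in $L^2$ and in $H(\operatorname{curl})$. This proves (3.1), and the other bounds are immediate. Integration by parts shows that solutions of (S) and (M) solve (2.1).

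Conversely, in the scalar case the test functions $(0,q,0)$ give
$$(\nabla\tilde u-\sigma^{-1}p,q)_2+(\tilde u-w,\operatorname{div}q)_2=0\quad\text{for all }q\in Q.$$
Hence $\tilde u-w\in H_0^1(\Omega_2)$ and $p=\sigma\nabla w$, so $u$ and $w$ join to a function in $H_0^1(\Omega)$. Testing with $(v|_{\Omega_1},0,v|_{\Omega_2})$ for $v\in H_0^1(\Omega)$ gives (S).

For Maxwell, set $E_2=\varepsilon^{-1}(\operatorname{curl}H-J)$. The test functions $(0,H')$ show in the same way that $E_2-\tilde E\in H_0(\operatorname{curl};\Omega_2)$ and $\operatorname{curl}E_2=\mu H$. The remaining equation is the weak form of $\operatorname{curl}(\mu^{-1}\operatorname{curl}E)=\varepsilon E+J$ in $\Omega$. ∎

**Lemma 3.2 (Extension from the dominant side).** Let $\Omega_i$ dominate for $\nu$, let $a=|\nu|$, and let $j\ne i$. There is $\theta_*<1$ such that every sequence $v_n\rightharpoonup0$ in $W_i$ has extensions $\tilde v_n\rightharpoonup0$ in $H_0^1(\Omega)$ with
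$$\|\nabla\tilde v_n\|_{a,j}\le\theta_*\|\nabla v_n\|_{a,i}+o(1).$$
For an immersed interface the same holds with $H^1(\Omega_i)$ and $H^1(\Omega)$ in place of $W_i$ and $H_0^1(\Omega)$.

*Proof.* Take $i=1$ and $m=\max\Sigma<\frac12$. Let $g_n\in\mathcal H$ have the same trace on $\Gamma$ as $v_n$, so that $g_n\rightharpoonup0$. Since $(\mathsf T-m)_+$ is compact,
$$\|\nabla g_n\|_{a,2}^2\le m\big(\|\nabla g_n\|_{a,1}^2+\|\nabla g_n\|_{a,2}^2\big)+o(1).$$
Dirichlet's principle gives $\|\nabla g_n\|_{a,1}\le\|\nabla v_n\|_{a,1}$. So we may extend $v_n$ by $g_n$ and take $\theta_*^2=m/(1-m)$.

For the last claim, choose $\chi\in C_c^\infty(\Omega)$ with $0\le\chi\le1$ and $\chi=1$ near $\Gamma$, and use on $\Omega_j$ the extension of $\chi v_n$. By Rellich's theorem, $\|\nabla(\chi v_n)\|_{a,i}\le\|\nabla v_n\|_{a,i}+o(1)$. ∎

**Lemma 3.3 (Liftings and splittings).**

(a) If $w_n\rightharpoonup0$ in $L^2(\Omega_2)$, there are $\hat q_n\in Q$ with $\operatorname{div}\hat q_n=w_n$ and $\|\hat q_n\|_0\to0$.

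(b) Let $S_1=W_1$ and $S_2=H^1(\Omega_2)$. If $F_n\rightharpoonup0$ in $N_i$, then $F_n=\nabla\phi_n+F_n^\perp$ with $\phi_n\rightharpoonup0$ in $S_i$ and $\|F_n^\perp\|_0\to0$.

*Proof.* (a) Take $\hat q_n=\nabla\zeta_n$, where $\zeta_n\in H_0^1(\Omega_2)$ solves $\Delta\zeta_n=w_n$, and note that $w_n\to0$ in $H^{-1}(\Omega_2)$.

(b) Let $\nabla\phi_n$ be the $L^2$-projection of $F_n$ onto $\nabla S_i$, with $\phi_n$ orthogonal to the kernel of $\nabla$. Then $F_n^\perp$ is weakly null in $N_i$ and divergence-free. On each component of $\partial\Omega_i$, either its tangential or its normal trace vanishes. Such fields embed compactly in $L^2$ [3]. ∎

**Theorem 3.4 (Stability).** Under (D) there is $\gamma>0$ such that every sequence $x_n\rightharpoonup0$ in $Y$ satisfies
$$\gamma\|x_n\|_Y\le\sup_{y\in Y\setminus\{0\}}\frac{\mathcal M(x_n;y)}{\|y\|_Y}+o(1).\tag{3.2}$$

*Proof.* We drop the index $n$. It suffices to find $y$ with $\mathcal M(x;y)\gtrsim\|x\|_Y^2-o(1)$ and $\|y\|_Y\lesssim\|x\|_Y+o(1)$.

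*Scalar problem.* We use three test functions modelled on those of [28]. Let $\tilde u$ be given by Lemma 3.2, so that $\|\tilde u\|_0\to0$, and let $\bar\tau=\|\tau\|_{L^\infty}$.

(i) Evaluating $b$ with this extension gives
$$|b(p,u)|\le\theta_*\|p\|_{a^{-1},2}\|\nabla u\|_{a,1}+o(1).$$
For $y_1=(u,p,-w)$ the divergence terms cancel, and
$$\begin{aligned}\mathcal M(x;y_1)&=\|\nabla u\|_{a,1}^2+\|p\|_{a^{-1},2}^2+2b(p,u)-(\tau w,w)_2+o(1)\\&\ge(1-\theta_*)\big(\|\nabla u\|_{a,1}^2+\|p\|_{a^{-1},2}^2\big)-\bar\tau\|w\|_0^2-o(1).\end{aligned}$$

(ii) Let $y_2=(0,-\hat q,0)$, with $\hat q$ from Lemma 3.3(a). Since $b(\hat q,u)=(\hat q,\nabla\tilde u)_2+(w,\tilde u)_2\to0$, we get $\mathcal M(x;y_2)=\|w\|_0^2+o(1)$.

(iii) For $y_3=(0,0,-\operatorname{div}p)$, Young's inequality gives $\mathcal M(x;y_3)\ge\frac12\|\operatorname{div}p\|_0^2-\frac12\bar\tau^2\|w\|_0^2$.

The function $y=y_1+(1+\bar\tau+\frac12\bar\tau^2)y_2+y_3$ has the required properties.

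*Maxwell problem.* Split $E=\nabla\phi+E^\perp$ and $H=\nabla\psi+H^\perp$ by Lemma 3.3(b). Then $c(E^\perp,H^\perp)\to0$ by (3.1). For any extensions $\tilde\phi\in H_0^1(\Omega)$ and $\tilde\psi\in H^1(\Omega)$,
$$c(\nabla\phi,H)=-(\operatorname{curl}H,\nabla\tilde\phi)_2,\qquad c(E,\nabla\psi)=-(\operatorname{curl}E,\nabla\tilde\psi)_1.\tag{3.3}$$
The second identity uses $(\nabla\tilde\psi,\operatorname{curl}\tilde E)_\Omega=0$. In particular, $c(\nabla\phi,\nabla\psi)=0$.

Let $s_i$ and $t_i$ be the signs of $\varepsilon$ and $\mu$ in $\Omega_i$. With $y_1=(-s_1\nabla\phi,s_2H^\perp)$ and $y_2=(t_1E^\perp,-t_2\nabla\psi)$ we obtain
$$\begin{aligned}
\mathcal M(x;y_1)&=\|\nabla\phi\|_{|\varepsilon|,1}^2+\|\operatorname{curl}H\|_{|\varepsilon|^{-1},2}^2+(s_2-s_1)\,c(\nabla\phi,H)+o(1),\\
\mathcal M(x;y_2)&=\|\nabla\psi\|_{|\mu|,2}^2+\|\operatorname{curl}E\|_{|\mu|^{-1},1}^2+(t_1-t_2)\,c(E,\nabla\psi)+o(1).
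\end{aligned}$$
In each line the interface term vanishes if the coefficient keeps its sign. Otherwise (D), (3.3) and Lemma 3.2 bound it by $\theta_*$ times the sum of the two squares, up to $o(1)$. Take $y=y_1+y_2$. ∎

**Theorem 3.5 (Well-posedness).** Under (D), the operator $A:Y\to Y$ induced by $\mathcal M$ is Fredholm of index zero. Hence (2.1) is well-posed whenever its solutions are unique.

*Proof.* The operator is self-adjoint, and (3.2) excludes a singular Weyl sequence at $0$. ∎

**Remark 3.6 (Role of the extension).** In a T-coercivity proof the extension is part of the test function, so the mesh must reproduce it with almost the same norm. Here it is used only to estimate $b$ and $c$, and it need not be a finite element function.

## 4 Discrete formulation and well-posedness

Take simplicial meshes of $\Omega_1$ and $\Omega_2$ of size at most $h$, in each of which $\Gamma$ is a union of facets. The two meshes need not match. For $k\ge1$, let $S_{i,h}\subset S_i$ be the Lagrange spaces of degree $k$, and let $N_{i,h}\subset N_i$ be the corresponding Nédélec spaces of the first kind. On $\Omega_2$, let $V_h$ consist of the discontinuous piecewise polynomials of degree $k-1$, and let $Q_h$ be the Raviart–Thomas space with $\operatorname{div}Q_h=V_h$.

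Set $Y_h=S_{1,h}\times Q_h\times V_h$ for (S) and $Y_h=N_{1,h}\times N_{2,h}$ for (M). The method is
$$x_h\in Y_h,\qquad\mathcal M(x_h;y_h)=l(y_h)\quad\text{for all }y_h\in Y_h.\tag{4.1}$$
Unless stated otherwise, we fix $k$ and a bound on the shape regularity. The spaces $Y_h$ are then asymptotically dense in $Y$.

We use the following result [27]. There are projections $\pi_h$ from $L^2$ onto the Lagrange, Nédélec, Raviart–Thomas and discontinuous spaces that commute with $\nabla$, $\operatorname{curl}$ and $\operatorname{div}$ and are uniformly bounded in $L^2$. This remains true with essential boundary conditions on any union of boundary components.

**Lemma 4.1 (Discrete liftings and splittings).** If the sequences in Lemma 3.3 belong to the discrete spaces of a sequence of meshes, then $\hat q_n$, $\phi_n$ and $F_n^\perp$ can be chosen in the discrete spaces too.

*Proof.* Apply $\pi_h$. We have $\operatorname{div}\pi_h\hat q_n=w_n$ and $F_n=\nabla\pi_h\phi_n+\pi_hF_n^\perp$. The three projected sequences tend to zero in $L^2$. Since $\nabla\pi_h\phi_n$ is bounded, $\pi_h\phi_n\rightharpoonup0$ in $S_i$. ∎

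**Theorem 4.2 (Discrete well-posedness).** Assume (D). If $h_n\to0$ and $x_n\in Y_{h_n}$ is weakly null, then (3.2) holds with the supremum taken over $Y_{h_n}$. If moreover (2.1) is uniquely solvable, there are $h_0,\gamma_\sharp>0$ such that, on every mesh with $h\le h_0$,
$$\sup_{y_h\in Y_h\setminus\{0\}}\frac{\mathcal M(x_h;y_h)}{\|y_h\|_Y}\ge\gamma_\sharp\|x_h\|_Y\quad\text{for all }x_h\in Y_h.\tag{4.2}$$

*Proof.* By Lemma 4.1 and $\operatorname{div}Q_h=V_h$, all test functions in the proof of Theorem 3.4 can be taken in $Y_{h_n}$. This proves the first claim.

If the second claim fails, there are $h_n\to0$ and $x_n\in Y_{h_n}$ with $\|x_n\|_Y=1$ for which the supremum in (4.2) tends to zero. A subsequence converges weakly to some $x$. By density $\mathcal M(x;\cdot)=0$, so $x=0$. This contradicts the first claim. ∎

## 5 Error analysis of the mixed-primal finite element scheme

For (S) with $\tau=0$ the analysis can be made quantitative. Let
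$$R=\{r\in W_1:\nabla r=0\},\qquad Z=\{q\in Q:\operatorname{div}q=0,\ b(q,r)=0\text{ for all }r\in R\},$$
and, for $v\in W_1$,
$$\mathcal E(v)=\min\big\{\|\nabla\zeta\|_{a,2}:\zeta\in H_0^1(\Omega),\ \nabla\zeta=\nabla v\text{ in }\Omega_1\big\}.\tag{5.1}$$
For $q\in Z$ and any competitor $\zeta$ we have $b(q,v)=(q,\nabla\zeta)_2$. The minimiser satisfies $a\nabla\zeta|_{\Omega_2}\in Z$. Therefore
$$\mathcal E(v)=\max_{q\in Z\setminus\{0\}}\frac{b(q,v)}{\|q\|_{a^{-1},2}}.\tag{5.2}$$
Define
$$\theta=\sup_{v\in W_1\setminus R}\frac{\mathcal E(v)}{\|\nabla v\|_{a,1}},\qquad\|(v,q)\|_{\rm e}^2=\|\nabla v\|_{a,1}^2+\|q\|_{a^{-1},2}^2.$$

**Theorem 5.1 (Error bounds).**

(a) Assume (D) and that (2.1) is uniquely solvable. For $h\le h_0$, problem (4.1) has a unique solution, and
$$\|x-x_h\|_Y\lesssim\inf_{y_h\in Y_h}\|x-y_h\|_Y.$$

(b) Consider (S) with $\tau=0$ and $\theta<1$. Then (2.1) and (4.1) are uniquely solvable, for all meshes, shape-regular or not, and all $k$. On shape-regular meshes, (4.2) holds with no restriction on $h$. If $f|_{\Omega_2}\in V_h$, then on every mesh
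$$\|(u-u_h,p-p_h)\|_{\rm e}\le\frac1{\sqrt{1-\theta^2}}\,\min\|(u-v_h,p-q_h)\|_{\rm e},\tag{5.3}$$
where the minimum is over $v_h\in S_{1,h}$ and $q_h\in Q_h$ with $p-q_h\in Z$.

*Proof of (a).* This follows from (4.2), Lemma 3.1 and Galerkin orthogonality.

*Proof of (b).* Regard $w$ and the component of $u$ in $R$ as Lagrange multipliers. The constraint form is $\mathcal B(q;r,z)=b(q,r)-(z,\operatorname{div}q)_2$.

Given $(r,z)\in R\times L^2(\Omega_2)$, choose $\hat q\in H^1(\Omega)^d$ with $\operatorname{div}\hat q=-r$ in $\Omega_1$, $\operatorname{div}\hat q=-z$ in $\Omega_2$, and $\|\hat q\|_1\lesssim\|r\|_0+\|z\|_0$. The divergence theorem gives
$$\mathcal B(\hat q;r,z)=\|r\|_0^2+\|z\|_0^2.$$
If $z\in V_h$, this value is unchanged when $\hat q$ is replaced by its canonical Raviart–Thomas interpolant, because $r$ is constant on each facet of $\Gamma$. So $\mathcal B$ satisfies the continuous inf-sup condition. It also satisfies the discrete one on every mesh, and uniformly on shape-regular meshes.

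The kernels of $\mathcal B$ are $Z$ and $Z_h=Z\cap Q_h$. For $q,q'\in Z$, (5.2) gives
$$|b(q,v')+b(q',v)|\le\theta\|(v,q)\|_{\rm e}\|(v',q')\|_{\rm e}.\tag{5.4}$$
Hence $\mathcal M$ is coercive on $(W_1/R)\times Z$ with constant $1-\theta$. Brezzi's theorem gives the first two assertions.

Now let $e=(u-u_h,p-p_h)$ and $\xi=(v_h-u_h,q_h-p_h)$. The flux components of both lie in $Z$, because $f|_{\Omega_2}\in V_h$ and $R\subset S_{1,h}$. Galerkin orthogonality against $(\xi,0)$ and (5.4) yield $|(e,\xi)_{\rm e}|\le\theta\|e\|_{\rm e}\|\xi\|_{\rm e}$. Therefore
$$\|e-\xi\|_{\rm e}^2\ge\|e\|_{\rm e}^2-2\theta\|e\|_{\rm e}\|\xi\|_{\rm e}+\|\xi\|_{\rm e}^2\ge(1-\theta^2)\|e\|_{\rm e}^2.\qquad∎$$

Part (a) needs no regularity of the solution, and it gives the order $h^k$ for piecewise smooth solutions. In (b), the scheme sees a general load only through the projection of $f|_{\Omega_2}$ onto $V_h$, so (5.3) applies to the problem with the projected load.

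For example, let $\Omega_1$ and $\Omega_2$ be mirror images of each other, with constant scalar coefficients $\sigma_1,\sigma_2$. Reflection gives $\theta^2\le|\sigma_2/\sigma_1|$. After a choice of labels, (b) then covers every contrast other than $-1$.

*Plasmonic eigenvalues.* Fix $a$, and let $\sigma=a$ in $\Omega_1$, $\sigma=-\kappa a$ in $\Omega_2$ and $\tau=0$. We call $\kappa>0$ an eigenvalue if the homogeneous problem (S) has a nonzero solution. Discrete eigenvalues are defined in the same way from (4.1).

Let $G$ be the operator with quadratic form $\mathcal E^2$ on $W_1/R$, normed by $\|\nabla\cdot\|_{a,1}$. The minimisers in (5.1) form the orthogonal complement of $\{v\in H_0^1(\Omega):\nabla v=0\text{ in }\Omega_1\}$. In this splitting, the operator of (S) has the diagonal blocks $I-\kappa G$ and $-\kappa I$. Define $\kappa_1\le\kappa_2\le\dots$ by
$$\kappa_j^{-1/2}=\sup_{L\subset W_1/R,\ \dim L=j}\ \inf_{v\in L\setminus\{0\}}\frac{\mathcal E(v)}{\|\nabla v\|_{a,1}}.\tag{5.5}$$
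By the min-max principle, these numbers list the eigenvalues below the critical interval, with multiplicity. They tend to its lower endpoint, and they equal it once the eigenvalues are exhausted.

**Theorem 5.2 (One-sided bounds without pollution).** Let $\kappa_{1,h}\le\kappa_{2,h}\le\dots$ be the discrete eigenvalues, counted with multiplicity. On every mesh, $\kappa_{j,h}\ge\kappa_j$. On shape-regular meshes, $\kappa_{j,h}\to\kappa_j$ as $h\to0$. Every limit of discrete eigenvalues that lies below the critical interval is then an eigenvalue.

*Proof.* Let $B:W_1/R\to Z$ represent $b$ in the product $(a^{-1}\cdot,\cdot)_2$, and let $P_h$ be the orthogonal projection of $Z$ onto $Z_h$. By (5.2), $\mathcal E(v)=\|Bv\|_{a^{-1},2}$.

The discrete inf-sup condition for $\mathcal B$ allows us to eliminate the multipliers. What remains is $p_h=-\kappa P_hBu_h$ and
$$(a\nabla u_h,\nabla v_h)_1=\kappa\,(a^{-1}P_hBu_h,P_hBv_h)_2\quad\text{for all }v_h\in S_{1,h}.$$
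Thus $\kappa_{j,h}$ is given by (5.5) with $S_{1,h}$ in place of $W_1$ and $\|P_hBv\|_{a^{-1},2}$ in place of $\mathcal E(v)$. Both changes decrease the right-hand side, so $\kappa_{j,h}\ge\kappa_j$.

On shape-regular meshes, the uniform inf-sup condition for $\mathcal B$ makes $Z_h$ asymptotically dense in $Z$. Hence $P_h\to I$ strongly. Projecting an almost optimal $L$ onto $S_{1,h}/R$ now gives $\limsup\kappa_{j,h}\le\kappa_j$. Finally, by the lower bound, discrete eigenvalues that converge to a point below the critical interval have bounded index $j$. ∎

Exchanging the two sides gives the corresponding result above the critical interval.

*Dispersive materials.* Let the coefficients of (S) or (M) be holomorphic $L^\infty$-valued functions of the frequency $\omega$ near $\omega_0$, as for Drude or Lorentz laws. Suppose that at $\omega_0$ they are real and satisfy the assumptions of Section 2, including (D). Let $A(\omega)$ and $A_h(\omega)$ be the operators of $\mathcal M$ on the complexified spaces $Y$ and $Y_h$.

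**Corollary 5.3 (Spectral correctness).** There is a disc $U$ around $\omega_0$ with the following property, provided that $A(\omega)$ is invertible for some $\omega\in U$. The eigenvalues of $A(\cdot)$ in $U$ are exactly the limits in $U$ of eigenvalues of $A_h(\cdot)$, and
$$|\omega-\omega_h|\lesssim(\delta_h\delta_h^*)^{1/m}.$$
Here $m$ is the maximal length of a Jordan chain at $\omega$. The numbers $\delta_h,\delta_h^*$ are the best approximation errors of the generalised eigenspaces of $A(\cdot)$ and of its adjoint.

*Proof.* By [25], in the form given in [18], the conclusions hold if $A(\omega)$ is Fredholm of index zero and the approximation is regular for each $\omega\in U$. Regularity means that a bounded sequence $x_n\in Y_{h_n}$ is relatively compact whenever $A_{h_n}(\omega)x_n$ is.

For small $U$, Fredholmness follows from Theorem 3.5. The first claim of Theorem 4.2 extends to complex $x_n$ by taking real and imaginary parts. It persists on $U$, with constant $\gamma/2$, if $\|A(\omega)-A(\omega_0)\|\le\gamma/2$.

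Pass to a subsequence with $x_n\rightharpoonup x$ and $A_{h_n}(\omega)x_n\to g$. Then $A(\omega)x=g$ by density. Choose $x_n'\in Y_{h_n}$ with $x_n'\to x$. Then $x_n-x_n'\rightharpoonup0$ and $A_{h_n}(\omega)(x_n-x_n')\to0$, so $x_n\to x$. ∎

## 6 Adaptive refinement

Let $\mathcal T_0$ be a conforming mesh of $\Omega$ that is fitted to $\Gamma$ and admissibly labelled for bisection [32]. Let $\mathbb T$ be the shape-regular family of its conforming refinements. We assume that, on each element of $\mathcal T_0$, the coefficients are constant and $f$, $J$ belong to $H^1$.

Put $h_T=|T|^{1/d}$. Brackets denote jumps across facets, and traces on $\partial\Omega$. For $d=2$, curls and cross products have their usual planar meaning.

*Estimators.* For (S), let $(u^\sharp,p^\sharp)$ equal $(u_h,\sigma\nabla u_h)$ in $\Omega_1$ and $(w_h,p_h)$ in $\Omega_2$. Elementwise, set $e^\sharp=\sigma^{-1}p^\sharp$ and $\rho=f+\operatorname{div}p^\sharp-\tau u^\sharp$. For $T\subset\overline\Omega_1$ and $T\subset\overline\Omega_2$, respectively, define
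$$\begin{aligned}
\eta_T^2&=h_T^2\|\rho\|_T^2+h_T\|[p^\sharp\cdot n]\|^2_{\partial T\setminus\partial\Omega},\\
\eta_T^2&=h_T^2\big(\|\nabla\rho\|_T^2+\|e^\sharp-\nabla u^\sharp\|_T^2+\|\operatorname{curl}e^\sharp\|_T^2\big)+h_T\big(\|[u^\sharp]\|_{\partial T}^2+\|[n\times e^\sharp]\|_{\partial T}^2\big).
\end{aligned}$$

For (M), let $(E^\sharp,H^\sharp)$ equal $(E_h,\mu^{-1}\operatorname{curl}E_h)$ in $\Omega_1$ and $(\varepsilon^{-1}(\operatorname{curl}H_h-J),H_h)$ in $\Omega_2$. Set $D^\sharp=\varepsilon E^\sharp+J$ and $B^\sharp=\mu H^\sharp$. In the same two cases, define
$$\begin{aligned}
\eta_T^2&=h_T^2\big(\|\operatorname{curl}H^\sharp-D^\sharp\|_T^2+\|\operatorname{div}D^\sharp\|_T^2\big)+h_T\big(\|[n\times H^\sharp]\|^2_{\partial T\setminus\partial\Omega}+\|[D^\sharp\cdot n]\|^2_{\partial T\setminus\partial\Omega}\big),\\
\eta_T^2&=h_T^2\big(\|\operatorname{curl}E^\sharp-B^\sharp\|_T^2+\|\operatorname{div}B^\sharp\|_T^2\big)+h_T\big(\|[n\times E^\sharp]\|^2_{\partial T}+\|[B^\sharp\cdot n]\|^2_{\partial T}\big).
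\end{aligned}$$

All norms are $L^2$ norms. Write $\eta_{\mathcal T}(\mathcal S)^2=\sum_{T\in\mathcal S}\eta_T^2$ and $\eta_{\mathcal T}=\eta_{\mathcal T}(\mathcal T)$.

The adaptive algorithm solves (4.1) on $\mathcal T_\ell$ and marks a smallest set $\mathcal S$ with $\eta_{\mathcal T_\ell}(\mathcal S)^2\ge\vartheta\,\eta_{\mathcal T_\ell}^2$. It then bisects the marked elements and restores conformity, which gives $\mathcal T_{\ell+1}$.

Let $\mathcal T_*$ refine $\mathcal T$, and let $\mathcal U$ be the set of elements of $\mathcal T$ that touch an element of $\mathcal T\setminus\mathcal T_*$. A star marks objects on $\mathcal T_*$. For a piecewise smooth function $g$ on $\Omega_i$, put
$$\langle g\rangle^2=\sum_{T\in\mathcal T,\ T\subset\overline\Omega_i}\big(h_T^{-2}\|g\|_T^2+h_T^{-1}\|g\|_{\partial T}^2\big).$$
The next lemma collects tools familiar from problems with positive coefficients (cf. [24, 35]).

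**Lemma 6.1 (Local decompositions).** Up to an element of the corresponding space on $\mathcal T$, any $v\in S_{1,*}$, $F\in N_{i,*}$ and $q\in Q_*$ can be written as
$$v=g_0,\qquad F=\nabla g_0+g_1,\qquad q=\operatorname{curl}g_1+g_2.$$
Here $g_0,g_1,g_2$ are Lagrange, Nédélec and Raviart–Thomas functions on $\mathcal T_*$ with the relevant boundary conditions, and $g_1$ is a Lagrange function if $d=2$. They vanish outside the elements of $\mathcal U$. Each $\langle g_j\rangle$ is bounded by a constant times the graph norm of the decomposed function.

*Proof.* Let $M$ be that graph norm. Call a finite element function $z_*$ on $\mathcal T_*$ *regular* if there is $z\in H^1(\Omega_i)$, vanishing on $\partial\Omega_1\setminus\Gamma$ when $i=1$, such that
$$\|z\|_1+\|h_*^{-1}(z-z_*)\|_0\lesssim M.$$
We first obtain the three decompositions with regular terms. For $v$, take $z=v$.

For $F$, extension and the regular decomposition [23] give $F=\nabla\varphi+z$ with $\varphi\in S_i$ and $z$ as above, $\|z\|_1\lesssim M$. Since $\operatorname{curl}z$ is piecewise polynomial, the canonical interpolant $z_*$ of $z$ exists. It satisfies $\|z-z_*\|_K\lesssim h_K\|\nabla z\|_K$ for $K\in\mathcal T_*$, and $F=\nabla\varphi_*+z_*$ with $\varphi_*\in S_{i,*}$ (see [22, Lemma 4.6] and [24, Lemma 5.1]). After normalising constants, $\|\varphi_*\|_1\lesssim M$.

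For $q$, write $q=\operatorname{curl}\beta+z$ with $\|z\|_1\lesssim M$ [23], and let $z_*$ be the canonical interpolant of $z$. Then $q-z_*$ is divergence-free and has zero flux through each component of $\partial\Omega_2$. It is therefore the curl of a potential with graph norm $\lesssim M$. Applying $\pi_*$ makes this potential discrete. If $d=3$, we discard its gradient part by the previous step.

Now let $z_*$ be regular. Let $I$ be the Scott–Zhang operator on $\mathcal T$ for Lagrange elements, and the averaging quasi-interpolant of [16] for the other elements. These operators are local projections, so $g=z_*-Iz_*$ vanishes outside $\mathcal U$. For Lagrange functions, $\langle g\rangle\lesssim M$ is the usual interpolation estimate. In the other cases write
$$g=(z_*-z)+(z-Iz)-I(z_*-z).$$
The second term is bounded by the interpolation estimate. The third is bounded by local $L^2$-stability and the discrete trace inequality. For the first, trace and inverse inequalities on $K\in\mathcal T_*$ give
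$$\|z-z_*\|_{\partial K}^2\lesssim h_K\big(h_K^{-2}\|z-z_*\|_K^2+\|\nabla z\|_K^2\big),$$
and $h_K\le h_T$ for $K\subset T$. Hence $\langle g\rangle\lesssim M$. ∎

**Theorem 6.2 (Optimal adaptive rates).** Assume either the hypotheses of Theorem 5.1(a), with $\mathcal T_0$ of mesh size at most $h_0$, or that the problem is (S) with $\tau=0$ and $\theta<1$, with any $\mathcal T_0$. Then $\|x-x_{\mathcal T}\|_Y\lesssim\eta_{\mathcal T}$ for all $\mathcal T\in\mathbb T$.

There is $\vartheta_\star>0$ such that, for $0<\vartheta<\vartheta_\star$ and every $s>0$,
$$\min_{\mathcal T\in\mathbb T,\ \#\mathcal T\le\#\mathcal T_0+N}\eta_{\mathcal T}=O(N^{-s})\quad\Longrightarrow\quad\eta_{\mathcal T_\ell}=O\big((\#\mathcal T_\ell)^{-s}\big).\tag{6.1}$$
If $f$, respectively $J$, is piecewise polynomial on $\mathcal T_0$, then $\eta_{\mathcal T}$ is equivalent to the best approximation error of $x$ on $\mathcal T$. The algorithm then attains every algebraic rate that best approximation on meshes in $\mathbb T$ allows.

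*Proof.* Let $\delta=\|x_*-x_{\mathcal T}\|_Y$. We use the theorem of Feischl [17], which builds on [9]. For Galerkin methods on nested, asymptotically dense spaces with a uniform inf-sup constant, it gives (6.1) once the following hold with uniform constants $C$ and $\lambda<1$:

- (A1) $|\eta_{\mathcal T_*}(\mathcal S)-\eta_{\mathcal T}(\mathcal S)|\le C\delta$ for all $\mathcal S\subset\mathcal T\cap\mathcal T_*$.
- (A2) $\eta_{\mathcal T_*}(\mathcal T_*\setminus\mathcal T)^2\le\lambda\,\eta_{\mathcal T}(\mathcal T\setminus\mathcal T_*)^2+C\delta^2$.
- (A3) $\delta\le C\eta_{\mathcal T}(\mathcal U)$, where $\mathcal T\setminus\mathcal T_*\subset\mathcal U$ and $\#\mathcal U\le C\,\#(\mathcal T\setminus\mathcal T_*)$.

The uniform inf-sup condition holds on all of $\mathbb T$ by Theorem 4.2 or Theorem 5.1(b).

*(A1) and (A2).* Each $\eta_T$ is the norm of an affine function of the discrete solution. By inverse and discrete trace inequalities, its linear part is bounded by the $Y$-norm on $T$ and its neighbours. Replacing $x_*$ by $x_{\mathcal T}$ therefore changes $\eta_{\mathcal T_*}(\mathcal S)$ by at most $C\delta$.

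After this replacement, the indicators of unrefined elements coincide with those on $\mathcal T$. Jumps vanish on facets interior to a refined element $T$, and every term carries a factor $h_T$ or $h_T^2$. So the squared indicators of the descendants of $T$ sum to at most $2^{-1/d}\eta_T^2$. This gives (A1) and, with Young's inequality, (A2).

*(A3).* The bound on $\#\mathcal U$ follows from shape regularity. Let $\operatorname{Res}(y)=l(y)-\mathcal M(x_{\mathcal T};y)$. By (4.2) on $\mathcal T_*$, it suffices to prove
$$\operatorname{Res}(y)\lesssim\eta_{\mathcal T}(\mathcal U)\|y\|_Y\quad\text{for all }y\in Y_*.$$
The residual vanishes on the coarse space, so we may replace the components of $y$ by the decompositions of Lemma 6.1.

For (S), elementwise integration by parts gives
$$\begin{aligned}
\operatorname{Res}(g_0,0,0)&=\sum_T(\rho,g_0)_T-\sum_F([p^\sharp\cdot n],g_0)_F,\\
\operatorname{Res}(0,g_2,0)&=\sum_T(e^\sharp-\nabla u^\sharp,g_2)_T+\sum_F([u^\sharp],g_2\cdot n)_F,\\
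\operatorname{Res}(0,\operatorname{curl}g_1,0)&=(e^\sharp-\nabla\tilde u_h,\operatorname{curl}g_1)_2=\sum_T(\operatorname{curl}e^\sharp,g_1)_T-\sum_F([n\times e^\sharp],g_1)_F.
\end{aligned}$$
The sums run over the elements and facets of $\mathcal T$ in the closed subdomain of the test function, and $\tilde u_h\in H_0^1(\Omega)$ is any Lagrange extension of $u_h$. Each line is $\lesssim\eta_{\mathcal T}(\mathcal U)\langle g_j\rangle$.

Moreover, $\operatorname{Res}(0,0,z)=(\rho,z)_2$. The function $\rho$ is orthogonal to the polynomials of degree $k-1$ on each $T\subset\overline\Omega_2$. So only refined elements contribute, and $\|\rho\|_T\lesssim h_T\|\nabla\rho\|_T$ on them.

For (M), with any finite element extensions $\tilde E'\in H_0(\operatorname{curl};\Omega)$ and $\tilde H'\in H(\operatorname{curl};\Omega)$,
$$\begin{aligned}
\operatorname{Res}(E',0)&=(D^\sharp,\tilde E')_\Omega-(H^\sharp,\operatorname{curl}\tilde E')_\Omega,\\
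\operatorname{Res}(0,H')&=(B^\sharp,\tilde H')_\Omega-(E^\sharp,\operatorname{curl}\tilde H')_\Omega .
\end{aligned}$$
Insert $\nabla\tilde g_0$ and $\tilde g_1$, and integrate by parts elementwise. In the first line, the terms from $\overline\Omega_2\setminus\Gamma$ vanish, since $H^\sharp=H_h$ is conforming and $D^\sharp=\operatorname{curl}H_h$ there. In the second line, the terms from $\overline\Omega_1\setminus\Gamma$ vanish for the same reason. The remaining terms pair $g_0$ and $g_1$ with the residuals in $\eta_T$, so they are $\lesssim\eta_{\mathcal T}(\mathcal U)\langle g_j\rangle$. This proves (A3).

*Reliability and efficiency.* Let $\mathcal T_*$ run through uniform refinements in (A3). Then $x_*\to x$, which gives $\|x-x_{\mathcal T}\|_Y\lesssim\eta_{\mathcal T}$.

For piecewise polynomial data, all residuals are piecewise polynomials. In $\Omega_2$ we have $h_T\|\nabla\rho\|_T\lesssim\|\rho\|_T$ and $\rho=\operatorname{div}(p_h-p)+\tau(w-w_h)$. Every other term is an element or facet residual of a first-order identity satisfied by the exact fields. The standard bubble function estimates [33] bound it by the local $L^2$ errors of the fields marked with $\sharp$. Thus $\eta_{\mathcal T}\lesssim\|x-x_{\mathcal T}\|_Y$, and quasi-optimality completes the proof. ∎

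## 7 Two sign changes with the same dominant side

Assumption (D) omits one non-critical Maxwell configuration: both coefficients change sign, and the same side, say $\Omega_1$, dominates for both. In this case we keep $E$ on all of $\Omega$, and we add the unknowns $H$ in $\Omega_1$ and $D=\varepsilon E$ in $\Omega_2$.

For $\{i,j\}=\{1,2\}$ define
$$\mathcal N^j_\nu(e,g;e',g')=(\nu e,e')_i+(g,e')_j+(e,g')_j-(\nu^{-1}g,g')_j.$$
On $Y=H_0(\operatorname{curl};\Omega)\times L^2(\Omega_1)^3\times L^2(\Omega_2)^3$, set $l(y)=(J,E')_\Omega$ and
$$\mathcal M(x;y)=\mathcal N^1_{\mu^{-1}}(\operatorname{curl}E,H;\operatorname{curl}E',H')-\mathcal N^2_\varepsilon(E,D;E',D').$$
This form is bounded and symmetric. Eliminating $H$ and $D$ from (2.1) gives (M).

On a conforming mesh of $\Omega$ fitted to $\Gamma$, let $N_h$ and $S_h$ be the Nédélec and Lagrange spaces with zero boundary values. Put $X^1=\operatorname{curl}N_h$ and $X^2=\nabla S_h$. Let $X_0^j\subset X^j$ be generated by the potentials supported in $\overline\Omega_j$. Let $Z^1$ be the curl-free Nédélec fields on $\Omega_1$, and $Z^2$ the divergence-free Raviart–Thomas fields on $\Omega_2$, both without boundary conditions. Then $Z^j$ is $L^2$-orthogonal to $X_0^j$. We take
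$$Y_h=N_h\times(Z^1+\mu^{-1}X_0^1)\times(Z^2+\varepsilon X_0^2).$$
With Sobolev spaces in place of finite element spaces, the two sums are Helmholtz decompositions, and the formula gives $Y$. The commuting projections then show that $Y_h$ is asymptotically dense in $Y$.

**Theorem 7.1.** In this configuration, the conclusions of Theorems 3.4, 3.5, 4.2 and 5.1(a) hold for this formulation. So does Corollary 5.3, with $Y_h$ built from the coefficients at $\omega_0$.

*Proof.* Only (3.2) and its discrete version need a new argument, and we treat them together. Let $(E,H,D)\rightharpoonup0$. As in Lemmas 3.3 and 4.1, $E=\nabla\phi+E^\perp$ with $\phi\rightharpoonup0$ and $\|E^\perp\|_0\to0$. In the same way, every weakly null sequence in $X^1$ has potentials that tend to zero in $L^2$.

Let $(\nu,j,e,g)$ be either $(\mu^{-1},1,\operatorname{curl}E,H)$ or $(\varepsilon,2,\nabla\phi,D)$. Let $\Pi$ be the $|\nu|$-orthogonal projection onto $X_0^j$. Write $g=g^0+\nu e_0$, where $g^0\in Z^j$ and $e_0=\Pi(\nu^{-1}g)$. The projections $\Pi$ are self-adjoint and converge strongly, so $g^0$, $e_0$ and $\Pi e$ are weakly null. We claim that
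$$|(g^0,e)_j|\le\theta_*\|g^0\|_{|\nu|^{-1},j}\|e\|_{|\nu|,i}+o(1),\qquad\|e-\Pi e\|_0\lesssim\|e\|_{|\nu|,i}+o(1).\tag{7.1}$$

For $j=2$, we have $(g^0,e)_2=(g^0,\nabla\tilde\phi)_2$ for any extension $\tilde\phi\in H_0^1(\Omega)$ of $\phi|_{\Omega_1}$. For $j=1$, the splitting without boundary conditions gives $g^0=\nabla\psi+o(1)$ with $\psi\rightharpoonup0$ in $H^1(\Omega_1)$, and $(\nabla\psi,e)_1=-(\nabla\tilde\psi,e)_2$. In both cases Lemma 3.2 yields the first bound.

For the second bound, subtract from the potential $E^\perp$ or $\phi$ a bounded extension of its restriction to $\Omega_i$. The difference is supported in $\overline\Omega_j$, and its curl or gradient $e_1$ satisfies $\|e-e_1\|_0\lesssim\|e\|_{|\nu|,i}+o(1)$. This settles the continuous case.

In the discrete case, let $\pi_h$ be the commuting projection on $\Omega_j$ with zero boundary values. Then $\pi_he_1\in X_0^j$, and on $\Omega_j$
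$$e-\pi_he_1=(I-\pi_h)e_\Gamma+\pi_h(e-e_1),$$
where $e_\Gamma$ retains only the degrees of freedom of $e$ on $\Gamma$. Scaling gives $\|e_\Gamma\|_0\lesssim\|e\|_{|\nu|,i}$, which proves (7.1).

Let $s$ be the sign of $\nu$ in $\Omega_i$, and set
$$e'=s(e-2\Pi e-e_0),\qquad g'=s(g^0-\nu\Pi e).$$
Using $g^0\perp X_0^j$ and $\nu=-s|\nu|$ in $\Omega_j$, we find
$$\mathcal N_\nu^j(e,g;e',g')=\|e\|_{|\nu|,i}^2+\|\Pi e\|_{|\nu|,j}^2+\|e_0\|_{|\nu|,j}^2+\|g^0\|_{|\nu|^{-1},j}^2+2s(g^0,e)_j.$$
By (7.1), this is $\gtrsim\|e\|_0^2+\|g\|_0^2-o(1)$.

For $j=1$ take $y_1=(F,g',0)$, where $\operatorname{curl}F=e'$ and $\|F\|_0\to0$. For $j=2$ take $y_2=-(e',0,g')$. In both cases $\mathcal M(x;y_j)=\mathcal N_\nu^j(e,g;e',g')+o(1)$. Hence $y=y_1+y_2$ satisfies $\mathcal M(x;y)\gtrsim\|x\|_Y^2-o(1)$ and $\|y\|_Y\lesssim\|x\|_Y+o(1)$. ∎

## 8 Conclusion and future work

Using the primal form on the dominant side and the mixed form on the other removes the need to adapt the mesh geometry to the sign change. This yields symmetric, quasi-optimal and spectrally correct schemes for all contrasts outside the critical interval, and optimal adaptive rates under (D).

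Several questions remain open. The threshold $h_0$ comes from a compactness argument and is not explicit. Adaptivity has not been analysed for the scheme of Section 7. We do not treat critical contrasts, or well-posed problems in which neither side dominates, such as several inclusions with different dominant sides. The results are theoretical, and a computational comparison with existing methods is still to be made.
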